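# Flat-band full localization with crystalline symmetry: classification and compact integrals of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which free-fermion topological phases admit a finite-range Hamiltonian with all bands exactly flat. The result covers every space group, all ten Altland–Zirnbauer classes and every dimension. After on-site ancillas are added, each such Hamiltonian can be deformed, at fixed spectrum and symmetry, to decoupled finite molecules. In dimension $d\le3$ the enlarged system itself has a complete symmetric set of compactly supported local integrals of motion. This last statement fails in $d=4$. In two dimensions, a crystalline phase has a flat representative exactly when its Chern and Kane–Mele indexes vanish.

## I. INTRODUCTION

A lattice whose bands are all flat confines particles without disorder. Aharonov–Bohm cages and the Creutz ladder are the standard examples [1]. In the ladder, compact localized states form an orthonormal basis, and their occupation numbers are local integrals of motion (LIOMs).

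Ichinose, Orito and Kuno [2] extended this structure to bilayers. Using operators supported on cubes, they built fully localized models with edge modes and a chiral symmetry that involves a half translation. They suggested that dimension is irrelevant to the topology of such systems, and asked whether this is generic or specific to their models.

The general results known so far leave crystalline symmetry aside. Flat bands of finite-range planar models have zero Chern number [3]. Read [4] used algebraic $K$-theory to show that, with translations as the only spatial symmetry, just zero- and one-dimensional invariants survive in the ten classes. Compact orthonormal bases are known to exist in one dimension [5]. With rotation symmetry, Schindler and Bernevig [6] found obstructions to compactness, and flat models with fragile ground states. Stable crystalline topology has been obtained in exactly flat bands by allowing band touchings [7].

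In this work we answer the question of Ref. [2] for an arbitrary crystal symmetry.

- **Theorem 1** identifies the fully localized phases in every dimension.
- **Theorem 2** shows that for $d\le3$ every such model has compact symmetric LIOMs once ancillas are added.
- **Theorem 3** decides which two-dimensional phases occur.

The passage from algebraic to topological $K$-theory follows Read's strategy. The molecules are a form of the lowest-dimensional building blocks of topological crystals [8].

Section II defines the models and states the published results we use. Sections III and IV prove Theorems 1 and 2. Section V treats edge modes and the bilayer model, Sec. VI treats bulk indexes, and Sec. VII concludes.

## II. CONSTRUCTION OF SYMMETRIC MODELS

### A. Orbitals and symmetries

Let a discrete group $G$ act properly and cocompactly by isometries on $X=\mathbb R^d$. The subgroup $G_0$ that acts trivially is finite, and $G$ is virtually $\mathbb Z^d$. A homomorphism $\epsilon:G\to\{\pm1\}$ marks the elements that are antiunitary on Fock space. Fermion parity is a central element $f\in G_0$ with $\epsilon(f)=1$.

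An *orbital space* is a real Euclidean space $V=\bigoplus_{x\in X}V_x$ with an orthogonal action satisfying $gV_x=V_{gx}$. The $V_x$ are finite dimensional and are nonzero on finitely many orbits. Vectors have finite support, so $V$ is a finitely generated projective $\mathbb RG$-module. Every $G$-map between orbital spaces has finite range. A map is *on-site* if it preserves $x$. Norms refer to the $\ell^2$ completion.

A basis of $V$ labels Majorana operators. A symmetric Hamiltonian is

$$
\hat H=\frac i4\sum_{a,b}A_{ab}\gamma_a\gamma_b,\qquad A^T=-A,\qquad gA=\epsilon(g)Ag. \tag{1}
$$

This setting includes all ten classes. Charge conservation is imposed by putting $q=e^{i\pi\hat N/2}$ in $G_0$, and spin rotation by including the quaternion group $Q_8$. For quadratic operators these are equivalent to $U(1)$ and $SU(2)$. Time reversal, particle-hole and chiral operations may be combined with any spatial operation.

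Physical orbitals have $f=-1$. The projector $(1-f)/2$ is on-site and commutes with all maps below. We therefore allow both signs in the constructions and discard $f=+1$ at the end.

For an orbital space $F$, let $\bar F$ denote $F$ with the action $\epsilon(g)g$. Then

$$
E\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{on }F\oplus\bar F \tag{2}
$$

satisfies Eq. (1). Any ancilla can thus be doubled so that it carries an on-site Hamiltonian of prescribed energy $E$.

### B. Flat and molecular Hamiltonians

We call $A$ *flat* if it has finite range and finite spectrum, that is, if all its bands are flat. Its *energies* are the numbers $E\ge0$ for which $\pm iE$ are eigenvalues.

Let $\Pi_x$ be the projector onto site $x$. A *shift* is an orthogonal $G$-isomorphism $\Sigma:V\to W$ such that every $\Pi_x$ commutes with every $\Sigma^T\Pi_y\Sigma$. In a suitable on-site basis, a shift moves each orbital to one other site.

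A Hamiltonian is *molecular* if it equals $\Sigma^TB\Sigma$ with $\Sigma$ a shift and $B$ on-site. It is then a direct sum over the finite molecules $\Sigma^TW_y$, and each orbital belongs to one molecule. The dimerized Kitaev and Su–Schrieffer–Heeger chains are examples. Molecular Hamiltonians are flat.

### C. Input from $K$-theory

Let $\Gamma$ be a discrete group acting on $X$ as above. Write $K(\Gamma)$, $L(\Gamma)$ and $GW(\Gamma)$ for the algebraic $K$-theory, $L$-theory and Grothendieck–Witt spectra of $\mathbb R\Gamma$. Write $KO(\Gamma)$ for the topological $K$-theory spectrum of the real algebra $C^*\Gamma$.

Each such functor $\mathcal E$ defines an equivariant homology theory with $H_n^\Gamma(\Gamma/H;\mathcal E)=\mathcal E_n(H)$ [9]. The space $X$ is a $d$-dimensional classifying space for proper actions. We use the fact that the assembly map is an isomorphism for all four functors:

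$$
H^\Gamma_n(X;\mathcal E)\xrightarrow{\ \cong\ }\mathcal E_n(\Gamma),\qquad n\in\mathbb Z. \tag{3}
$$

The sources are as follows.

- For $K$ and $L$, this is the Farrell–Jones theorem for virtually abelian groups [10]. Finite subgroups suffice because $\mathbb R$ is regular and contains $\mathbb Q$ [11]. The negative $K$-groups then vanish, so projective and $\langle-\infty\rangle$ $L$-theory agree.
- For $GW$, it follows from the natural fibre sequence $K_{hC_2}\to GW\to L$ [12], since homotopy orbits commute with homotopy colimits.
- For $KO$, it is the real Baum–Connes theorem for amenable groups [13].

In particular, $K_0(\Gamma)=\operatorname{colim}_{H\text{ finite}}K_0(\mathbb RH)$ is generated by orbital spaces. This generation statement is Moody's induction theorem [14].

## III. MODELS AND THEIR MOLECULAR FORM

**Theorem 1.** *Let $A$ be a flat symmetric Hamiltonian on $V$, in any dimension. There are*

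- *an ancilla space $F$ with an on-site symmetric Hamiltonian $A_F$, whose energies occur in $A$, and*
- *a norm-continuous path $U_t$ of orthogonal operators commuting with $G$, with uniformly exponentially decaying matrix elements and $U_0=1$,*

*such that $U_1(A\oplus A_F)U_1^T$ is molecular.*

The deformation keeps every band flat and every gap open. A stable phase therefore has a flat representative exactly when it has a molecular one.

### A. Band modules

A *band module* for $\Gamma$ is the range of a self-adjoint $\Gamma$-projector on an orbital space.

The spectral projectors of $A^2$ are polynomials in $A^2$. Hence $V=\bigoplus_EV_E$, where $A^2=-E^2$ on $V_E$, and each $V_E$ is a band module for $G$.

For $E>0$ put $J=A/E$, so that $J^2=-1$ on $V_E$. Define

$$
G'=\langle j\rangle\rtimes G,\qquad j^4=1,\qquad gjg^{-1}=j^{\epsilon(g)},
$$

with $j$ acting trivially on $X$. By Eq. (1), letting $j$ act as $J$ makes $V_E$ a $G'$-module. The map

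$$
v\mapsto\tfrac12\sum_{k=0}^3j^k\otimes J^{-k}v
$$

embeds it isometrically and equivariantly in the orbital space $\mathrm{Ind}_G^{G'}V$, with a finite-range projector. So $V_E$ is a band module for $G'$.

Conversely, a $G'$-orbital space with $j^2=-1$ carries the on-site symmetric Hamiltonian $Ej$. As with $f$, we discard the part $j^2=+1$ of any ancilla.

### B. Reduction to shifts

**Proposition 1.** *(a) For every band module $M$ there are orbital spaces $F,W$ and a $\Gamma$-isomorphism $M\oplus F\to W$.*

*(b) For every $\Gamma$-isomorphism $S:V\to W$ of orbital spaces there is an orbital space $F$ such that $S\oplus1_F$ is joined to a shift by a path of $\Gamma$-isomorphisms of bounded range.*

*Proof.* Part (a) is the generation of $K_0(\Gamma)$ by orbital spaces. We prove (b) in four steps.

*Step 1: placements.* Let $p$ be an idempotent endomorphism of $\mathbb R\Gamma^n$, with basis $e_1,\dots,e_n$. A *placement* of $p$ in a $\Gamma$-set $Z$ is a choice of points $z_i\in Z$ such that $p$ preserves the grading $\deg(ge_i)=gz_i$.

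Placed idempotents, with degree-preserving maps between their ranges, form an additive category $\mathcal A(Z)$. The spectra $K(\mathcal A(\Gamma/H))$ define the homology theory in Eq. (3), and assembly is induced by forgetting placements [9].

A placement in $X$ makes the range of $p$ an orbital space. Every orbital space arises in this way, up to an on-site orthogonal map. Two placements of the same $p$ give gradings that are both diagonal in the basis $ge_i$. Their site projectors therefore commute, so a change of placement is a shift.

*Step 2: factoring the assembly map.* Define a groupoid $\mathcal S$. Its objects are the idempotents that admit a placement in $X$. Its morphisms are composites of isomorphisms, each of which is on-site for some placements of its source and target. Block sum makes $\mathcal S$ symmetric monoidal.

Every finite subgroup $H$ fixes a point of $X$. Forgetting placements therefore sends the isomorphisms of $\mathcal A(\Gamma/H)$ into $\mathcal S$, compatibly with maps of orbits. Since $\mathbb RH$ is semisimple, its $K$-theory is connective. Assembly thus factors as

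$$
H_n^\Gamma(X;K)\to K_n(\mathcal S)\to K_n(\Gamma).
$$

By Eq. (3), the second map is onto. For $n=0$ the first map is also onto, because a placed object is a direct sum over orbits. Hence $K_0(\mathcal S)\to K_0(\Gamma)$ is bijective. Moreover, every element of $K_1(\mathcal S)$ is the class of an automorphism in $\mathcal S$ [15].

*Step 3: reaching $\mathcal S$.* By injectivity on $K_0$, there is an $\mathcal S$-morphism $T:W\oplus F_1\to V\oplus F_1$. By surjectivity on $K_1$, the automorphism $T(S\oplus1)$ has the same class as an $\mathcal S$-automorphism $T'$ of some $F_2$.

After we add an identity on a further orbital space, $T(S\oplus1)\oplus T'^{-1}$ is a product of elementary matrices. Scaling their off-diagonal entries to zero joins it to the identity. Thus $S\oplus1$ is joined to the $\mathcal S$-morphism $T^{-1}\oplus T'\oplus1$.

*Step 4: combining the factors.* An $\mathcal S$-morphism is a product of changes of placement and on-site isomorphisms. Polar decomposition at each site deforms the latter to on-site orthogonal maps, which are shifts. It remains to treat a product of shifts.

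Take shifts $\Sigma_1:V_1\to V_2$ and $\Sigma_2:V_2\to V_3$, and let $R_\theta$ rotate the two summands of $V_2\oplus V_2$. The path $(\Sigma_2\oplus1)R_\theta(\Sigma_1\oplus1)$ joins $\Sigma_2\Sigma_1\oplus1$ to the shift

$$
(v_1,v_2)\mapsto(-\Sigma_2v_2,\Sigma_1v_1).
$$

Induction on the number of factors finishes the proof. ∎

### C. Proof of Theorem 1

Apply Proposition 1(a) to each $V_E$, using $G'$ for $E>0$ and $G$ for $E=0$. The direct sum of the resulting maps is a $G$-isomorphism $S:V\oplus F\to W$ with

$$
S(A\oplus A_F)=BS, \tag{4}
$$

where $A_F$ and $B$ are on-site. Enlarge $F$ and $W$ using Proposition 1(b) and Eq. (2). We obtain a path $S_t$ from $S$ to a shift $\Sigma$.

Put $O_t=S_t(S_t^TS_t)^{-1/2}$. The operators $S_t^TS_t$ have bounded range and spectrum in a fixed compact subset of $(0,\infty)$. The binomial series for the inverse square root converges geometrically, so $O_t$ has uniformly exponentially decaying matrix elements.

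Transposing Eq. (4) shows that $S^TS$ commutes with $A\oplus A_F$. Hence $O_0(A\oplus A_F)O_0^T=B$. The path $U_t=O_t^TO_0$ starts at $1$, and

$$
U_1(A\oplus A_F)U_1^T=\Sigma^TB\Sigma.\qquad∎
$$

## IV. COMPACT LOCAL INTEGRALS OF MOTION

The map $S$ in Eq. (4) has finite range but need not be orthogonal, and orthogonalizing it creates tails. For $d\le3$ the tails can be avoided.

**Theorem 2.** *Let $d\le3$, and let $A$ be a flat symmetric Hamiltonian. There are on-site symmetric Hamiltonians $A_F$ and $B$, and a finite-range orthogonal $G$-map $O$, such that*

$$
A\oplus A_F=O^TBO.
$$

*The statement is false for $d=4$ in class AII.*

Diagonalizing $B$ at each site gives

$$
\hat H+\hat H_F=\sum_{y,\alpha}E_{y\alpha}\left(Q^\dagger_{y\alpha}Q_{y\alpha}-\tfrac12\right).
$$

The $Q_{y\alpha}$ are compactly supported canonical fermion modes. They are complete, together with compact Majorana zero modes if zero is an energy. A symmetry $g$ carries the modes centered at $y$ to combinations of the modes centered at $gy$ and their adjoints. Their number operators are the LIOMs.

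Ancillas are necessary in general, because the flat fragile bands of Ref. [6] have no symmetric Wannier basis.

In the proof, a *Hermitian module* is a finitely generated projective $\mathbb R\Gamma$-module with a nonsingular Hermitian form for the involution $g\mapsto g^{-1}$. Band modules are positive definite Hermitian modules. The letter $N$ denotes a standard free module $\mathbb R\Gamma^n$, and $N^-$ is $N$ with its form negated.

We first trivialize a band module using ancillas of both signs. We then remove those of negative norm.

### A. Removing negative orbitals

The first lemma is Dritschel's averaging argument [16].

**Lemma 1.** *A strictly positive $\Gamma$-map $a$ on $N$ equals $w^Tw$ for some $\Gamma$-map $w:N\to\mathbb R\Gamma^m$.*

*Proof.* Write the matrix elements of $a$ as $\alpha(g^{-1}h)$. For a large Følner set $Y\subset\Gamma$, define $a'$ by $\alpha'(g)=\alpha(g)/|Y\cap Yg|$ on the support of $\alpha$. Then $|Y|a'$ is close to $a$, so $a'$ is positive.

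Let $\Pi_Y$ project onto the span of $ge_i$ with $g\in Y$. Counting translates gives

$$
a=\sum_{g\in\Gamma}g\,\Pi_Ya'\Pi_Y\,g^{-1}.
$$

Write the finite positive matrix $\Pi_Ya'\Pi_Y$ as $\sum_iv_iv_i^T$, and set $w^Te_i=v_i$. ∎

**Lemma 2.** *Let $k_0,k_1$ be isometric embeddings of $N^-$ in a Hermitian module, with orthogonal complements $L_0,L_1$. If the pairing of $k_0$ with $k_1$ is invertible over $\mathbb R\Gamma$, then $L_0\oplus N$ and $L_1\oplus N$ are isometric.*

*Proof.* In the decomposition $L_0\oplus N^-$, write $k_1=(\beta,\mu)$, where $\mu$ is invertible. Put $x=\beta\mu^{-1}$, and let $x^*$ be its adjoint for the forms on $N$ and $L_0$.

The isometry condition gives $1-x^*x=\mu^{-T}\mu^{-1}$. The complement $L_1$ is the graph of $x^*$, so it is $L_0$ with the form $1-xx^*$. Now consider the form

$$
\begin{pmatrix}1&x\\x^*&1\end{pmatrix}\quad\text{on }L_0\oplus N.
$$

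The two triangular eliminations turn it into $1\oplus(1-x^*x)$ and $(1-xx^*)\oplus1$. These are $L_0\oplus N$ and $L_1\oplus N$. ∎

Let $M,M'$ be band modules, and let $\Theta:M\oplus N^-\to M'\oplus N^-$ be an isometry. Write its restriction to $N^-$ as $(b,u)$, so that

$$
u^Tu-b^Tb=1. \tag{5}
$$

The same identity for $\Theta^{-1}$ gives $uu^T\ge1$. Thus $u$ is invertible over $C^*\Gamma$ and has a class $[u]\in KO_1(\Gamma)$.

This class is additive under composition. Indeed, the negative block of $\Theta_2\Theta_1$ has the form $u_2(1+r)u_1$ with $\|r\|<1$, by Eq. (5) for $\Theta_1$ and $\Theta_2^{-1}$.

**Lemma 3.** *If $[u]=0$, then $M\oplus F'$ and $M'\oplus F'$ are isometric for some standard free module $F'$.*

*Proof.* We construct a third copy of $N^-$ that pairs invertibly with both given copies.

*Step 1.* After enlarging $N$, write $u^{-1}=u_m\cdots u_1$ over $C^*\Gamma$, with $\|u_i-1\|<1/4$. The blocks of $\mathrm{diag}(u_1u,u_2,\dots,u_m)$ multiply to $1$ in reverse order. By Whitehead's lemma, this matrix is a product of elementary matrices.

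Approximate their entries by elements of $\mathbb R\Gamma$. After replacing $u$ by $u\oplus1$, we obtain a matrix $\lambda$, invertible over $\mathbb R\Gamma$, with

$$
\|\lambda u^{-1}-1\|<\tfrac12. \tag{6}
$$

*Step 2.* Add a positive copy of $N$. Apply the hyperbolic rotation of $N\oplus N^-$ with $\cosh\theta=5/4$ and $\sinh\theta=3/4$. The embedding $(b,u)$ becomes $(\kappa,\tfrac54u)$, where

$$
\kappa=(b,\tfrac34u):N\to M'\oplus N.
$$

By Eq. (5), $\kappa$ has the finite-range left inverse $\kappa^L=(-b^T,\tfrac43u^T)$.

*Step 3.* Over $C^*\Gamma$, the row

$$
y_0^T=\left(0,\ \tfrac43\left(\tfrac54-\lambda u^{-1}\right)\right)
$$

satisfies $y_0^T\kappa=\tfrac54u-\lambda$. By Eq. (6), $\|y_0\|<1$. Approximate $y_0$ by a finite-range map $y_1$, and put

$$
y^T=y_1^T+\left(\tfrac54u-\lambda-y_1^T\kappa\right)\kappa^L.
$$

Then $y$ has finite range and $y^T\kappa=\tfrac54u-\lambda$ exactly. For a close enough approximation, $\|y\|<1$.

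*Step 4.* By Lemma 1, $1-\delta-y^Ty=w^Tw$ for some $\delta>0$ and some $w:N\to F$. In $(M'\oplus N)\oplus F\oplus N^-$, consider

$$
k_0=(0,0,1),\qquad k_*=\delta^{-1/2}(y,w,1),\qquad k_1=(\kappa,0,\tfrac54u).
$$

All three are isometric embeddings of $N^-$. The pairings of $k_*$ with $k_0$ and $k_1$ are $-\delta^{-1/2}$ and $-\delta^{-1/2}\lambda$, which are both invertible.

The complement of $k_0$ is $M'\oplus N\oplus F$. The complement of $k_1$ is isometric to $M\oplus N\oplus F$. Two applications of Lemma 2 give the result with $F'=N\oplus F\oplus N$. ∎

### B. Existence of the indefinite isometry

The connective cover $\tau_{\ge0}GW$ is the group completion of the groupoid of Hermitian modules [12]. Over $C^*\Gamma$, a Hermitian module splits into positive and negative parts, uniquely up to a contractible choice [17]. Taking the negative part defines a natural map

$$
\sigma:\tau_{\ge0}GW(\Gamma)\to KO(\Gamma).
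$$

Elements of $GW_1$ are represented by isometries of $N\oplus N^-$, and $\sigma_1$ sends such an isometry to $[u]$.

**Lemma 4.** *For $d\le3$, the map $\sigma_1$ is onto, and $\ker\sigma_0$ is generated by orbital spaces.*

*Proof.* *Step 1: extending $\sigma$ to degree $-2$.* Equation (3), applied to $\Gamma$ and $\Gamma\times\mathbb Z^2$, gives natural equivalences $\mathcal E(\Gamma\times\mathbb Z^2)\simeq\mathbb T^2_+\wedge\mathcal E(\Gamma)$. The top cell of the torus splits off stably. Define $\tilde\sigma:\tau_{\ge-2}GW\to KO$ by the composite

$$
\mathbb S^2\wedge\tau_{\ge-2}GW(\Gamma)\to\tau_{\ge0}GW(\Gamma\times\mathbb Z^2)\xrightarrow{\sigma}KO(\Gamma\times\mathbb Z^2)\to\mathbb S^2\wedge KO(\Gamma).
$$

Because $\sigma$ is natural, it commutes with assembly. Hence $\tilde\sigma$ extends $\sigma$. Let $\Phi$ be the fibre of $\tilde\sigma$.

*Step 2: finite groups.* For finite $H$, the algebra $\mathbb RH$ is a product of matrix algebras over $D=\mathbb R,\mathbb C,\mathbb H$, with conjugate transpose as involution. In negative degrees $GW_n(D)=L_n(D)$. These groups vanish for odd $n$ [18], and $L_{-2}(D)$ is the Witt group of skew-Hermitian forms. With triples referring to $D=\mathbb R,\mathbb C,\mathbb H$, the groups are:

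| $n$ | $GW_n(D)$ | $KO_n(D)$ |
|---|---|---|
| $0$ | $\mathbb Z^2$ | $\mathbb Z$ |
| $-1$ | $0$ | $0$ |
| $-2$ | $0,\ \mathbb Z,\ \mathbb Z_2$ | $0,\ \mathbb Z,\ \mathbb Z_2$ |
| $-3$ | $0$ | $0,\ 0,\ \mathbb Z_2$ |

In degree $0$, $\sigma$ is onto and its kernel is generated by the positive forms. In degree $1$, the target is $\mathbb Z_2,0,0$, and a reflection of a negative orbital gives the nonzero class.

In degree $-2$ we use a Hermitian form over $\mathbb C[\mathbb Z^2]$, of a kind familiar from invertible subalgebras [19]:

$$
h=\begin{pmatrix}2\sin k_x&\zeta\\ \bar\zeta&2\sin k_y\end{pmatrix},\qquad \zeta=1+e^{ik_x}+e^{ik_y}-e^{i(k_x+k_y)}.
$$

Since $|\zeta|^2=4+4\sin k_x\sin k_y$, we have $\det h=-4$. So $h$ is nonsingular over the Laurent ring.

The zeros of $\zeta$ are $\pm(\pi/2,-\pi/2)$, and only the first has $\sin k_x>\sin k_y$. There $\partial_{k_x}\zeta=-1-i$ and $\partial_{k_y}\zeta=1-i$ are independent over $\mathbb R$. The Bloch vector of $h$ therefore covers the north pole exactly once, and the negative band has Chern number $\pm1$.

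Extending scalars to $\mathbb H$ adds the time-reversed copy and gives the nonzero Kane–Mele class. Thus $\tilde\sigma_{-2}$ is onto for each $D$, and the table shows that it is bijective. The long exact sequence now gives

$$
\Phi_0(H)=K_0(\mathbb RH),\qquad \Phi_{-1}(H)=\Phi_{-2}(H)=\Phi_{-3}(H)=0. \tag{7}
$$

*Step 3: assembly.* We have $\dim X\le3$ and $GW_{-3}(H)=0$. Truncating $GW$ below degree $-2$ therefore does not change $H^\Gamma_n(X;GW)$ for $n\ge0$. Equation (3) yields the exact sequence

$$
GW_1(\Gamma)\xrightarrow{\sigma_1}KO_1(\Gamma)\to H_0^\Gamma(X;\Phi)\to GW_0(\Gamma)\xrightarrow{\sigma_0}KO_0(\Gamma).
$$

By Eq. (7) and the Atiyah–Hirzebruch spectral sequence, the map $\operatorname{colim}K_0(\mathbb RH)\to H^\Gamma_0(X;\Phi)$ is onto. This proves the claim about $\ker\sigma_0$.

The composite

$$
\operatorname{colim}K_0(\mathbb RH)\to H_0^\Gamma(X;\Phi)\to GW_0(\Gamma)\to K_0(\Gamma)
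$$

is the $K$-theory assembly map, which is injective. Since the first arrow is onto, the second is injective. Exactness then shows that $\sigma_1$ is onto. ∎

### C. Proof of Theorem 2 for $d\le3$

A band module $M$ is positive, so its class lies in $\ker\sigma_0$. By Lemma 4, $[M]+[F]=[W]$ in $GW_0(\Gamma)$ for orbital spaces $F,W$. Every Hermitian module is an orthogonal summand of some $N\oplus N^-$. Hence there is an isometry

$$
M\oplus F\oplus N\oplus N^-\to W\oplus N\oplus N^-.
$$

Since $\sigma_1$ is onto, we can enlarge $N$ and compose with an isometry of $N\oplus N^-$ so that $[u]=0$. Lemma 3 then shows that the isomorphism in Proposition 1(a) can be chosen orthogonal.

Making this choice for each $V_E$ makes $S$ in Eq. (4) orthogonal. Take $O=S$. ∎

### D. Failure in four dimensions

Take $G=Q_8\times\mathbb Z^4$, where $Q_8$ is generated by $q$ and a time reversal of square $f$. Orbital spaces with $f=-1$ are standard free modules over $\mathbb H[\mathbb Z^4]$, and we work over this ring.

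Its group $KO_1$ has the top-cell summand $KO_{-3}(\mathbb H)=\mathbb Z_2$. The corresponding summand of $GW_1$ is $GW_{-3}(\mathbb H)=0$. Every class in $GW_1$ is thus a sum of classes from three-dimensional subtori. It follows that the image of $\sigma_1$ has zero top component.

Choose a Laurent matrix $u$ that is invertible on the torus and has nonzero top component. Rescale it so that $u^Tu-1$ is strictly positive, and write $u^Tu-1=b^Tb$ by Lemma 1. Then $(b,u)$ embeds $N^-$ in $F\oplus N^-$. Its complement $M$ is positive definite, because $\|bu^{-1}\|<1$.

Reversing the sign of the form on the embedded $N^-$ gives a strictly positive nonsingular form on the free module $F\oplus N$. Lemma 1 embeds this form in a standard module. So $M$ is a band module, with a projector $P$, and $A=q(1-2P)$ is flat and symmetric.

Suppose that Theorem 2 held for $A$. Taking negative spectral subspaces of $-q(A\oplus A_F)$ would give an isometry $F_2\cong F_1\oplus M$ with $F_1,F_2$ standard. The composite

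$$
F_2\oplus N^-\cong F_1\oplus M\oplus N^-\cong F_1\oplus F\oplus N^-
$$

is an isometry of standard modules with negative block $u$. This puts $[u]$ in the image of $\sigma_1$, a contradiction. ∎

## V. EDGE MODES

Let $A$ be molecular, and let $\Omega\subset X$ be any region. The projector $\Pi_\Omega$ commutes with the projector onto each molecule. The open system $\Pi_\Omega A\Pi_\Omega$ is therefore a direct sum of finite molecules, some of them cut. It retains every symmetry that preserves $\Omega$. Theorem 1 gives the following consequence.

**Corollary.** *A stable phase with a flat representative has a representative whose restriction to every region has finite spectrum and a complete basis of compact states of bounded size.*

Full localization thus excludes every phase whose symmetric samples must carry propagating boundary states, including protected surface cones and chiral or helical hinge modes. It allows end modes, flat edge bands and corner modes. The dimerized superconductors with corner Majorana modes of Ref. [20] are examples.

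For the bilayer Hamiltonian $H_{\rm BL}$ of Ref. [2], the molecules can be written explicitly. Combine the two layers as

$$
p_{\mathbf r}=\frac{c_{\mathbf r}+id_{\mathbf r}}{\sqrt2},\qquad m_{\mathbf r}=\frac{c_{\mathbf r}-id_{\mathbf r}}{\sqrt2}.
$$

Two of the cube operators become

$$
Q^+_{\mathbf r},\ P^+_{\mathbf r}=\tfrac12\left[(p_{\mathbf r+\hat y}-im_{\mathbf r+\hat x+\hat y})\pm(p_{\mathbf r+\hat x}-im_{\mathbf r})\right].
$$

The operators $Q^-,P^-$ follow by replacing $i$ with $-i$ and changing the signs of the brackets. The tilded operators follow by exchanging $p$ and $m$.

In the arrangement used in $H_{\rm BL}$, the column of cubes between $x$ and $x+1$ uses two orbitals in each row, which we call a rung. For even $y$ they are $m_{x,y},p_{x+1,y}$, and for odd $y$ they are $p_{x,y},m_{x+1,y}$. Different columns use different orbitals. The two cubes that meet at a rung use orthogonal combinations of its orbitals.

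Hence $H_{\rm BL}$ is a direct sum of Creutz ladders along $y$. It is molecular once the orbitals of each rung are placed at its midpoint. On a cylinder of circumference $L_x$ made of whole cubes, each ladder leaves one combination unused at each end. Each boundary therefore carries $L_x$ zero modes, each supported on a single rung.

## VI. BULK TOPOLOGICAL INDEXES

We now take $d=2$ and allow any gapped symmetric $A$ that is a norm limit of finite-range symmetric Hamiltonians. The flattened operator $J=A|A|^{-1}$ defines a class $[V,J]\in KO_0(G')$, as in Sec. III A.

Choose a finite-index subgroup $\Lambda\cong\mathbb Z^2$ of unitary translations commuting with $G_0$, and put $G_0'=\langle j\rangle\rtimes G_0$. The *strong index*

$$
\nu(A)\in KO_{-2}(G_0')
$$

is the top-cell component of $[V,J]$ restricted to $G_0'\times\Lambda$. By the table above, it is the list of Chern numbers and Kane–Mele indexes in the irreducible sectors of the on-site symmetry.

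**Theorem 3.** *A gapped symmetric Hamiltonian in two dimensions can be deformed, after adding gapped on-site ancillas, to a gapped flat Hamiltonian if and only if $\nu(A)=0$.*

*Proof.* The index is additive and deformation invariant, and it vanishes on orbital spaces. Proposition 1(a) gives necessity.

For sufficiency, let $X^1$ be the one-skeleton of $X$. Since $KO_{-1}(H)=0$ for finite $H$, Eq. (3) and its spectral sequence give the exact sequence

$$
0\to K_0(\Gamma)\to KO_0(\Gamma)\to H_0^\Gamma(X,X^1;KO). \tag{8}
$$

The same vanishing shows that $KO_1(\Gamma)$ is generated by classes from $X^1$. For finite groups, the comparison $K\to KO$ is bijective in degree $0$ and onto in degree $1$. Hence $K_1(\Gamma)\to KO_1(\Gamma)$ is onto.

For $\Gamma=G'$, the last group in Eq. (8) has one copy of $KO_{-2}(G_0')$ for each orbit of two-cells. Restriction to $G_0'\times\Lambda$ commutes with assembly. It is injective on this last group, because it only subdivides orbits and leaves the stabilizers unchanged.

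Therefore $\nu(A)=0$ implies that $[V,J]$ is a difference of orbital spaces. There is then an orthogonal operator $O:\ell^2(V\oplus F)\to\ell^2W$, a norm limit of $G$-maps, with

$$
J\oplus j=O^TjO.
$$

By the injectivity in Eq. (8) for $G$, the $G$-modules $V\oplus F$ and $W$ are stably isomorphic. By surjectivity on $K_1$, the operator $O$ is stably joined through invertible operators to a finite-range $G$-isomorphism. Proposition 1(b) continues the path to a shift, and Eq. (2) supplies Hamiltonians for the added ancillas.

Let $O_t$ be the orthogonal part of this path. Then $O_t^TjO_t$ is a gapped symmetric path from $J\oplus j$ to a molecular Hamiltonian. Finally, $A$ is joined to $J$ by linear interpolation. ∎

The on-site classes AI and BDI have no strong index in two dimensions. With either on-site symmetry, every two-dimensional crystalline phase has a fully localized representative. This includes all phases with the symmetry of the bilayer model.

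## VII. DISCUSSION AND CONCLUSION

The mechanism observed in Ref. [2] is generic. In every dimension and for every crystal symmetry, the stable topology of a flat Hamiltonian is that of decoupled molecules. Crystal symmetry can arrange these molecules into phases with protected edge or corner modes, but full localization produces no further stable phases.

For $d\le3$, the description by compact symmetric operators is also generic once ancillas are allowed. Any symmetric function of the resulting LIOMs can be added as an interaction without destroying them.

The proof of Theorem 1 uses only the $K$-theory assembly theorem and fixed points of finite subgroups. It therefore applies to cocompact hyperbolic lattices as well, by Ref. [21].

Our arguments give no bound on the number of ancillas or the size of the LIOMs. We have not shown that $O$ in Theorem 2 factors into a circuit and a shift. The classification of interacting fully localized systems lies outside these results.

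## References

[1] J. Vidal, R. Mosseri and B. Douçot, Phys. Rev. Lett. **81**, 5888 (1998); M. Creutz, Phys. Rev. Lett. **83**, 2636 (1999).

[2] I. Ichinose, T. Orito and Y. Kuno, arXiv:2102.10986.

[3] L. Chen, T. Mazaheri, A. Seidel and X. Tang, arXiv:1311.4956; P. Sathe and R. Roy, arXiv:2309.06487.

[4] N. Read, Phys. Rev. B **95**, 115309 (2017).

[5] P. Sathe, F. Harper and R. Roy, J. Phys. A **54**, 335302 (2021); C. Danieli, A. Andreanov, T. Mithun and S. Flach, arXiv:2004.11871.

[6] F. Schindler and B. A. Bernevig, arXiv:2107.13556.

[7] Y.-Q. Li, Y.-J. Wang, P.-H. Lin, B. Wang and Z.-D. Song, arXiv:2603.12258.

[8] K. Shiozaki, C. Z. Xiong and K. Gomi, arXiv:1810.00801; Z. Song, S.-J. Huang, Y. Qi, C. Fang and M. Hermele, Sci. Adv. **5**, eaax2007 (2019).

[9] J. F. Davis and W. Lück, K-Theory **15**, 201 (1998).

[10] F. Quinn, J. Pure Appl. Algebra **216**, 170 (2012); A. Bartels, F. T. Farrell and W. Lück, J. Amer. Math. Soc. **27**, 339 (2014).

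[11] W. Lück and H. Reich, in *Handbook of K-Theory* (Springer, 2005); W. Lück, Geom. Topol. **9**, 1639 (2005); S. Cappell, Bull. Amer. Math. Soc. **80**, 1117 (1974).

[12] M. Schlichting, J. Pure Appl. Algebra **221**, 1729 (2017); B. Calmès et al., arXiv:2009.07224 and arXiv:2009.07225.

[13] N. Higson and G. Kasparov, Invent. Math. **144**, 23 (2001); P. Baum and M. Karoubi, Q. J. Math. **55**, 231 (2004); I. Hambleton and E. K. Pedersen, Math. Ann. **328**, 27 (2004).

[14] J. A. Moody, J. Algebra **122**, 1 (1989).

[15] C. Weibel, *The K-book* (AMS, 2013), Sec. IV.4.

[16] M. Dritschel, Integral Equations Operator Theory **49**, 11 (2004).

[17] M. Karoubi, Ann. of Math. **112**, 207 (1980).

[18] A. Ranicki, J. Algebra **50**, 242 (1978).

[19] J. Haah, Commun. Math. Phys. **403**, 661 (2023).

[20] W. A. Benalcazar, J. C. Y. Teo and T. L. Hughes, Phys. Rev. B **89**, 224503 (2014).

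[21] A. Bartels, W. Lück and H. Reich, Invent. Math. **172**, 29 (2008).
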